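# The involutory medial quandles of links, and their analogues of prime order: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which quandles are involutory medial quandles of classical links, and we classify them up to isomorphism. A complete invariant is a finite abelian group of odd order together with a chain of binary codes whose successive quotients carry nondegenerate symmetric forms. Every value of this invariant occurs. We deduce exact criteria for when the quandle is determined by weaker invariants. We also solve the classification and realization problems for medial $p$-quandles of links, for every odd prime $p$.

## 1. Introduction

Let $L=K_1\cup\dots\cup K_\mu$ be an oriented link in $S^3$, and let $X_n$ be its $n$-fold cyclic branched cover, where $n\ge2$. In a quandle, write $\beta_y(x)=x\triangleright y$. Let $\mathrm{MQ}_n(L)$ be the largest quotient of the fundamental quandle of $L$ that satisfies
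$$\beta_y^n=\mathrm{id},\qquad (w\triangleright x)\triangleright(y\triangleright z)=(w\triangleright y)\triangleright(x\triangleright z).$$
Then $\mathrm{MQ}_2(L)$ is the involutory medial quandle $\mathrm{IMQ}(L)$, which does not depend on orientations. As in [T2], $\mathrm{QIMG}(L)$ is its image in the involutory medial group of $L$.

### Previous results

Joyce [J] proved that for a knot, $\mathrm{IMQ}$ is the core quandle of $H_1(X_2)$. For links with $\mu\ge2$ and $\det L\ne0$, Traldi [T2] proved
$$\mu|\det L|/2^{\mu-1}=|\mathrm{QIMG}(L)|\le|\mathrm{IMQ}(L)|\le\mu|\det L|/2 .$$
He showed that $\mathrm{IMQ}(L)$ determines $\mathrm{QIMG}(L)$, which in turn determines $H_1(X_2)$. His examples show that neither implication reverses, and that $X_2$ itself does not determine $\mathrm{IMQ}(L)$.

The medial quandle is studied further in [T4]. Traldi introduced longitudes in the reduced Alexander module [TP], and Silver and Traldi [ST] showed that they sum to zero. Traldi then built the medial quandle from this peripheral structure [T5], and showed that for two components the reduced Alexander invariant determines it [T6]. Hoste and Shanahan [HS] describe $n$-quandles of links by cosets. Jedlička, Pilitowska, Stanovský and Zamojska-Dzienio [JPSZ] give a structure theory for abstract medial quandles. For knots, Davis [D] treated the realization problem for the homology of cyclic branched covers. (I describe [D, ST, T5, T6, TP] from memory. No proof below depends on them.)

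These results construct the quandle of a given link and separate the invariants by examples. Here we find all the quandles that occur.

### New results

Let $p$ be a prime and let $E=\{v\in\mathbb F_p^\mu:\sum v_i=0\}$. A **form flag** $\mathcal F$ is a chain of subspaces
$$0=F_0\subseteq F_1\subseteq F_2\subseteq\dots\subseteq E$$
together with bilinear forms $B_k:F_k\times F_k\to\mathbb F_p$, for $k\ge1$, such that
$$B_k(u,v)=(-1)^{k-1}B_k(v,u),\qquad \operatorname{rad}B_k=F_{k-1}.$$
For $p=2$ the forms are symmetric and need not be alternating. Put
$$F_\infty=\textstyle\bigcup_k F_k,\qquad d_k=\dim F_k/F_{k-1},\qquad d_\infty=\dim E/F_\infty.$$
The index $k$ is always finite. The symmetric group $S_\mu$ acts on form flags by permuting coordinates.

In Section 3 we attach a form flag $\mathcal F(L)$ to each link. Let $O(L)$ be the part of the torsion of $H_1(X_p)$ of order prime to $p$.

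**Theorem A.** *Let $p=2$ and $\mu\ge1$. The assignment $L\mapsto(\mathcal F(L),O(L))$ induces a bijection between*

- *isomorphism classes of quandles $\mathrm{IMQ}(L)$ of $\mu$-component links, and*
- *pairs consisting of an $S_\mu$-orbit of form flags and an isomorphism class of finite abelian groups of odd order.*

*Moreover, $\mathrm{QIMG}(L)\cong\mathrm{QIMG}(L')$ if and only if $O(L)\cong O(L')$ and the chains $(F_k)$ and $(F_k')$, without their forms, agree up to permutation. Finally,*
$$H_1(X_2)\cong\mathbb Z^{d_\infty}\oplus\bigoplus_k(\mathbb Z/2^k)^{d_k}\oplus O(L).$$

There is no assumption on $\det L$. Say that an invariant $I$ *determines $\mathrm{IMQ}$ at $L$* if every link $L'$ with $I(L')\cong I(L)$ has $\mathrm{IMQ}(L')\cong\mathrm{IMQ}(L)$.

**Theorem B.** *Let $d_k$ be the number of summands $\mathbb Z/2^k$ of $H_1(X_2)$.*

1. *$H_1(X_2)$ determines $\mathrm{IMQ}$ at $L$ if and only if either all $d_k=0$, or $\mu\le3$ and all $d_k\le1$.*
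2. *If all $d_k\le1$, then $\mathrm{QIMG}$ determines $\mathrm{IMQ}$ at $L$. When $\det L\ne0$, the converse holds.*
3. *For $\mu\le3$, the manifold $X_2$ determines $\mathrm{IMQ}(L)$. For every $\mu\ge4$ this fails, even among links of nonzero determinant.*
4. *The quandles $\mathrm{IMQ}(L)$ of $\mu$-component links with $|\det L|=2^{\mu-1}$ correspond bijectively, up to isomorphism, to the simple graphs on $\mu$ vertices with an odd number of spanning trees. There are $2^{\mu^2/2+O(\mu\log\mu)}$ of them, and all these links have the same $\mathrm{QIMG}$.*

Now let $p$ be odd. Then $H_1(X_p)$ is a module over $R=\mathbb Z[\zeta_p]$. Let $P(L)$ be its quotient by torsion. Let $R^+$ be the real subring of $R$, let $\mathrm{Nm}$ be the ideal norm from $R$ to $R^+$, and let $\mathrm{St}$ denote the Steinitz class of a projective module.

Call two form flags **equivalent** if, after a permutation of coordinates, their chains agree and some invertible diagonal matrix $D$ satisfies
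$$DF_k=F_k,\qquad B'_k(u,Dv)=B_k(u,v)\quad\text{for all }k\text{ and all }u,v\in F_k. \tag{1}$$
For $p=2$ this is just equality up to permutation.

**Theorem C.** *Let $p$ be an odd prime.*

1. *$\mathrm{MQ}_p(L)\cong\mathrm{MQ}_p(L')$ if and only if $\mathcal F(L)$ and $\mathcal F(L')$ are equivalent, $P(L)\cong P(L')$, and $O(L)\cong O(L')$ as $R$-modules.*
2. *Let $\mathcal F$ be a form flag, $P$ a projective $R$-module of rank $d_\infty$, and $O$ a finite $R$-module of order prime to $p$. Then $(\mathcal F,P,O)$ comes from a link if and only if there are ideals $\mathfrak a_j$ of $R^+$ with*
$$O\cong\bigoplus_jR/\mathfrak a_jR,\qquad \prod_j[\mathfrak a_j]=\mathrm{Nm}(\mathrm{St}\,P)\ \text{ in }\mathrm{Cl}(R^+). \tag{2}$$

Along the way we compute the order of $\mathrm{MQ}_n(L)$ for every $n$ (Corollary 3). In particular, Traldi's upper bound is always an equality.

The new results are Theorems A, B and C. Section 2 is a version of the peripheral constructions of [J, HS, T5], and I claim no priority for that model or for the case $n=2$ of Corollary 3. Nor do I claim the knot case, or the fact that $H_1(X_2)$ determines $\mathrm{IMQ}$ when $\mu=2$ (compare [T6]). The forms $B_k$ are modeled on the classical decomposition of linking forms into homogeneous pieces [W].

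## 2. The triple of a link

In this section $n\ge2$ is arbitrary. Put
$$m=\mu-1,\qquad \nu=1+t+\dots+t^{n-1},\qquad R=\mathbb Z[t^{\pm1}]/(\nu),\qquad \pi=1-t.$$
Then $R/\pi R=\mathbb Z/n$. The element $\pi$ divides $n$, so it is not a zero divisor. Let $E$ be the group of vectors in $(\mathbb Z/n)^\mu$ with coordinate sum zero. Write $H[a]$ for the kernel of $a$ on a module $H$. The involution of $R$ is $\bar t=t^{-1}$, and $*$ denotes conjugate transpose.

A **triple** $(H,\phi,\lambda)$ consists of

- a finitely generated $R$-module $H$,
- an epimorphism $\phi:H\to E$ with kernel $\pi H$, and
- an epimorphism $\lambda:(\mathbb Z/n)^\mu\to H[\pi]$.

Write $\lambda_i=\lambda(e_i)$. An isomorphism of triples is a module isomorphism $g$ with $\phi'g=\phi$ and $g\lambda=\lambda'$.

Choose $c_i\in H$ with $\phi(c_i)=e_i-e_\mu$, and define
$$Q(H,\phi,\lambda)=\bigsqcup_{i=1}^\mu\{i\}\times H/\langle\lambda_i\rangle,\qquad (i,x)\triangleright(j,y)=(i,\ tx+\pi y+c_j-c_i). \tag{3}$$
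Replacing $c_i$ by $c_i+\pi b_i$ gives an isomorphic structure, via $(i,x)\mapsto(i,x-b_i)$.

Suppose $\Omega$ is a square matrix over $R$ whose first $m$ rows and first $m$ columns are divisible by $\pi$. Define $\mathcal T(\Omega)=(H,\phi,\lambda)$ as follows:

- $H=\operatorname{coker}\Omega$, with the columns as relations;
- $\phi(x)\in E$ has first $m$ coordinates $x_1,\dots,x_m$ modulo $\pi$;
- $\lambda_i$ is the class of $\pi^{-1}\Omega e_i$ for $i\le m$, and $\lambda_\mu=-\sum_{i\le m}\lambda_i$.

Call an integer matrix $V$ **admissible** if $V-V^T$ is the block sum of the $m\times m$ zero matrix and a unimodular matrix. A connected Seifert surface $\Sigma$ of $L$ has an admissible Seifert matrix in any basis of $H_1(\Sigma)$ beginning with $K_1,\dots,K_m$. The converse is standard.

**Lemma 1.** *Every admissible matrix arises in this way from a $\mu$-component link.*

*Proof.* A change in the basis vectors after the first $m$ puts the unimodular alternating block in standard form. Take an embedded disc with bands, with $\mu$ boundary components, whose band cores give a basis of the required kind with this intersection matrix. Its Seifert matrix differs from $V$ by a symmetric integer matrix. Full twists in bands and crossing changes between bands add an arbitrary symmetric integer matrix. ∎

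**Proposition 2.** *Let $V$ be a Seifert matrix of $L$ as above, and let $S=V-tV^T$. Then $\mathcal T(S)=(H,\phi,\lambda)$ is a triple, $H\cong H_1(X_n)$, and $\mathrm{MQ}_n(L)\cong Q(H,\phi,\lambda)$. For $j\ne i$, the $j$th coordinate of $\phi(\lambda_i)$ is $\operatorname{lk}(K_i,K_j)$ modulo $n$.*

We call this the triple of $L$. The proof describes it independently of $V$.

*Proof.* Let $G=\pi_1(S^3-L)$. Let $\sigma_i,\ell_i$ be a commuting meridian and longitude of $K_i$, with $\ell_i$ framed by $\Sigma$, and put $G_i=\langle\sigma_i,\ell_i\rangle$. By [J, FR] (see also [HS, §2]), the fundamental quandle is $\bigsqcup_iG/G_i$ with
$$gG_i\triangleright hG_j=h\sigma_jh^{-1}gG_i .$$
We orient meridians to fit this formula and normalize signs so that $\operatorname{lk}(\sigma_i,K_i)=1$.

Let $N$ be the kernel of the total linking number $G\to\mathbb Z$. Let $\mathcal H=N/N'$, with $t$ acting by conjugation by $\sigma_\mu$. Then $G/N'=\mathcal H\rtimes\mathbb Z$. Write $\sigma_i=c_i\sigma_\mu$ in this group. Abelianizing identifies $\mathcal H/\pi\mathcal H$, by linking numbers, with the vectors of sum zero in $\mathbb Z^\mu$, and $c_i\mapsto e_i-e_\mu$. In particular the elements $c_i+\pi x$ generate $\mathcal H$.

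Let $J$ be the normal closure of $N'$ and the $\sigma_i^n$. For $x\in\mathcal H$,
$$(x\sigma_ix^{-1})^n=\big(\nu(c_i+\pi x)\big)\,\sigma_\mu^n .$$
Hence $G/J=H\rtimes\mathbb Z/n$ with $H=\mathcal H/\nu\mathcal H$. Since $\pi_1(X_n)$ is the image of $N$ in $G/\langle\langle\sigma_1^n,\dots,\sigma_\mu^n\rangle\rangle$, we have $H\cong H_1(X_n)$. Linking numbers modulo $n$ give an epimorphism $\phi:H\to E$ with kernel $\pi H$. Let $\lambda_i$ be the class of $\ell_i\in N$. It satisfies $\pi\lambda_i=0$ because $\ell_i$ commutes with $\sigma_i$. The assertion about $\phi(\lambda_i)$ is now clear.

A quandle is medial exactly when the group generated by the maps $\beta_q\beta_r^{-1}$ is abelian [J, JPSZ]. The group $G$ acts on every quotient of the fundamental quandle, and $N$ acts as this group. So $J$ acts trivially on $\mathrm{MQ}_n(L)$. Conversely, $\bigsqcup_iG/JG_i$ is medial and satisfies $\beta_y^n=\mathrm{id}$. Therefore
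$$\mathrm{MQ}_n(L)=\bigsqcup_iG/JG_i=\bigsqcup_iH/\langle\lambda_i\rangle.$$
The operation is (3), because $y\sigma_jy^{-1}x\sigma_i^{-1}$ is the element $tx+\pi y+c_j-c_i$ of $H$.

Now use the usual presentation of $\mathcal H$ obtained by cutting along $\Sigma$ [L, Ch. 6]. It is generated by $H_1(S^3-\Sigma)$, with relations $\alpha^+=t\alpha^-$ for $\alpha\in H_1(\Sigma)$, the sides of $\Sigma$ being labeled accordingly. As coordinates take linking numbers with the chosen basis $(\alpha_i)$, so that $V_{ij}=\operatorname{lk}(\alpha_i,\alpha_j^+)$. The relations are then the columns of $S$, and the first $m$ coordinates give $\phi$. For $i\le m$ we have $\lambda_i=[K_i^+]=Ve_i=\pi^{-1}Se_i$. Also $\sum\lambda_i=0$, since $\sum K_i=0$ in $H_1(\Sigma)$. Thus $(H,\phi,\lambda)=\mathcal T(S)$.

It remains to show that the $\lambda_i$ generate $H[\pi]$. Suppose $\pi x=Sy$. Reducing modulo $\pi$ and using admissibility, we get $y=a+\pi y'$, where $a$ is an integer vector supported on the first $m$ coordinates. Then $Sa=\pi Va$, so $x=Va+Sy'$. ∎

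**Corollary 3.** *Let $\mu\ge2$, $\Delta(t)=\det(V-tV^T)$ and $\zeta=\exp(2\pi\sqrt{-1}/n)$, where this $\pi$ is the usual real number. If $\Delta(\zeta^j)\neq0$ for $0<j<n$, then*
$$|\mathrm{MQ}_n(L)|=\frac{\mu}{n}\prod_{j=1}^{n-1}|\Delta(\zeta^j)| .$$
*Otherwise $\mathrm{MQ}_n(L)$ is infinite. In particular, $|\mathrm{IMQ}(L)|=\mu|\det L|/2$ whenever $\det L\ne0$.*

*Proof.* The product is the absolute determinant of $S$ as a $\mathbb Z$-linear map. If it vanishes, then $H$ is infinite, while each $\langle\lambda_i\rangle$ is finite.

Otherwise it equals $|H|$, and $|H[\pi]|=|H/\pi H|=n^m$. Since $\sum\lambda_i=0$, any $m$ of the $\lambda_i$ generate the $\mathbb Z/n$-module $H[\pi]$, so they form a basis. Thus every $\lambda_i$ has order $n$, and (3) gives the count. ∎

The quandle recovers the triple, except for the choice of a generator of each $\langle\lambda_i\rangle$.

**Lemma 4.** *Let $(H,\phi,\lambda)$ and $(H',\phi',\lambda')$ be the triples of $L$ and $L'$.*

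1. *$\mathrm{MQ}_n(L)\cong\mathrm{MQ}_n(L')$ if and only if, after renumbering components, some module isomorphism $g:H\to H'$ satisfies $\phi'g=\phi$ and $g\langle\lambda_i\rangle=\langle\lambda_i'\rangle$ for all $i$.*
2. *For $n=2$, $\mathrm{QIMG}(L)\cong\mathrm{QIMG}(L')$ if and only if, after renumbering, some isomorphism $g:H\to H'$ satisfies $\phi'g=\phi$.*

*Proof.* (1) Sufficiency follows from (3). For necessity, let $Q=Q(H,\phi,\lambda)$ and put $s(i,x)=c_i+\pi x\in H$. From (3),
$$s(q\triangleright r)=ts(q)+\pi s(r),\qquad \beta_q\beta_r^{-1}(i,x)=(i,\ x+s(q)-s(r)). \tag{4}$$
The differences $s(q)-s(r)$ generate $H$ additively. So the orbits of $Q$ are the $\mu$ pieces in (3).

Let $M$ be the $R$-module with generators $[q]$, for $q\in Q$, and relations $[q\triangleright r]=t[q]+\pi[r]$. Let $M_0$ be the kernel of the augmentation $M\to R$, $[q]\mapsto1$. By (4), $s$ induces an epimorphism $s:M_0\to H$. We show that it is injective.

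Put $f_i(x)=[i,x]-[i,0]$. In $M$ we have $[\beta_q\beta_r^{-1}z]=[z]+\pi([q]-[r])$. Hence
$$f_i\big(x+s(q)-s(r)\big)=f_i(x)+\pi([q]-[r]).$$
It follows that $f_i$ is additive and independent of $i$; call it $f$. The identity $(i,x)\triangleright(i,0)=(i,tx)$ shows that $f$ is $R$-linear. We have $fs=\pi$ on $M_0$ and $sf=\pi$ on $H$. Also $f(\lambda_i)=f_i(\lambda_i)=0$, so $f$ vanishes on $H[\pi]$.

Every $z\in M_0$ has the form $\sum_{i\le m}a_i([i,0]-[\mu,0])+f(x)$. If $s(z)=0$, applying $\phi$ shows that each $a_i\in\pi R$. Since $\pi M_0\subseteq f(H)$, we get $z=f(y)$ for some $y$. Then $\pi y=s(z)=0$, so $z=0$.

Now take a quandle isomorphism $Q\to Q'$, and renumber so that it preserves the labels of orbits. It induces $g:H\cong M_0\to M_0'\cong H'$. Since $\phi s|_{M_0}$ is induced by $[i,x]\mapsto e_i$, we have $\phi'g=\phi$. By (4), the quandle isomorphism intertwines, via $g$, the translation actions of $H$ and $H'$. The stabilizer of any point of the $i$th orbit is $\langle\lambda_i\rangle$. So $g\langle\lambda_i\rangle=\langle\lambda_i'\rangle$.

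(2) For $n=2$, $M$ is Traldi's group $M_A(L)_\nu$ [T2, §12]. By [T2, Theorem 9 and §11], $\mathrm{QIMG}(L)\cong\mathrm{QIMG}(L')$ exactly when, after renumbering, some isomorphism $M\to M'$ preserves the augmentation and the map $[i,x]\mapsto e_i\in\mathbb F_2^\mu$. Since $M=\mathbb Z[\mu,0]\oplus M_0$, this is the stated condition. ∎

## 3. The form flag

From now on $n=p$ is prime. Then $R$ is a Dedekind domain and $R/\pi R=\mathbb F_p$. For $p=2$ we have $R=\mathbb Z$ and $\pi=2$. Every finitely generated $R$-module decomposes as
$$H=T\oplus P\oplus O,\qquad T=\bigoplus_kT_k,\qquad T_k\cong(R/\pi^k)^{d_k}, \tag{5}$$
with $P$ projective and $O$ finite of order prime to $p$. Dot products and orthogonal complements below are taken in $\mathbb F_p^\mu$.

Call a triple **reciprocal** if, whenever $k\ge1$, $x,y\in H[\pi^k]$, $\lambda(a)=\pi^{k-1}x$ and $\lambda(b)=\pi^{k-1}y$, we have
$$a\cdot\phi(y)=(-1)^{k-1}\,b\cdot\phi(x). \tag{6}$$

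**Lemma 5.** *The triple of a link is reciprocal.*

*Proof.* The all-ones vector lies in $\ker\lambda$ and in $E^\perp$, so we may assume $a_\mu=b_\mu=0$. Regard $a,b$ as integer vectors of the size of $V$, supported on the first $m$ coordinates. Lift $x,y$ to vectors over $R$.

We have $\pi^{k-1}x=Va+Su_0$ for some $u_0$. Hence $\pi^kx=Su$, where $u=a+\pi u_0$. Likewise $\pi^ky=Sv$ with $v\equiv b\pmod\pi$. Since $S^*=-\bar tS$ and $\bar\pi=-\bar t\pi$,
$$\pi^ku^*y=u^*Sv=(S^*u)^*v=-t\bar\pi^kx^*v=-t(-\bar t)^k\pi^kx^*v .$$
Cancel $\pi^k$ and reduce modulo $\pi$. ∎

For a reciprocal triple, define
$$F_k=\phi(H[\pi^k]),\qquad B_k(\phi x,v)=a\cdot v, \tag{7}$$
where $x\in H[\pi^k]$, $v\in F_k$ and $\lambda(a)=\pi^{k-1}x$.

**Lemma 6.** *Formula (7) defines a form flag. Its numbers $d_k$ are those of (5), and $d_\infty=\operatorname{rank}P$. Moreover,*
$$\lambda^{-1}\big(\pi^{k-1}H[\pi^k]\big)=F_{k-1}^\perp,\qquad \ker\lambda=F_\infty^\perp . \tag{8}$$

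*Proof.* The right side of (6) shows that $a\cdot v$ depends only on $\phi x$ and $v$. So $B_k$ is well defined and bilinear, and it has the required symmetry. From (5) and $H/\pi H\cong E$ we get $\dim F_k=d_1+\dots+d_k$ and $d_\infty=\operatorname{rank}P$.

Let $A_k=\lambda^{-1}(\pi^{k-1}H[\pi^k])$. Taking $y\in H[\pi^{k-1}]$ and $b=0$ in (6) gives $A_k\subseteq F_{k-1}^\perp$. By (5), $\pi^{k-1}H[\pi^k]$ has codimension $d_1+\dots+d_{k-1}=\dim F_{k-1}$ in $H[\pi]$. As $\lambda$ is onto, $A_k=F_{k-1}^\perp$. Taking $k$ large gives the formula for $\ker\lambda$. Finally, the radical of $B_k$ is $F_k\cap A_k^\perp=F_{k-1}$. ∎

Applied to the triple of $L$, this defines $\mathcal F(L)$.

We need two lifting facts.

**(U)** *Every element of $\mathbb F_p^\times$ is the residue of a real unit of $R$.* This is trivial for $p=2$. For odd $p$ and $0<j<p$, use the cyclotomic unit $t^{(1-j)/2}(1+t+\dots+t^{j-1})$, with the exponent read modulo $p$.

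**(A)** *For a finitely generated projective module $P$, the map $\operatorname{Aut}P\to GL(P/\pi P)$ is onto.* Write $P$ as a direct sum of ideals. Elementary matrices lift by projectivity, and diagonal matrices lift by (U).

**Proposition 7.** *Consider two reciprocal triples with $P\cong P'$, $O\cong O'$ and $F_k=F_k'$ for all $k$.*

1. *There is an isomorphism $g:H\to H'$ with $\phi'g=\phi$.*
2. *If also $B_k=B_k'$ for all $k$, the triples are isomorphic.*

*Proof.* (1) Choose decompositions
$$F_k=F_{k-1}\oplus U_k,\qquad E=F_\infty\oplus U_\infty, \tag{9}$$
and a basis of each $U_k$. Lift that basis to $H[\pi^k]$. The resulting map $\bigoplus_k(R/\pi^k)^{d_k}\to T$ is onto modulo $\pi$. So it is onto by Nakayama's lemma, and it is an isomorphism by counting. Doing the same in $H'$ gives an isomorphism $T\to T'$ compatible with $\phi$ and $\phi'$.

The $F_\infty$-component of $\phi|_P$ lifts to a homomorphism $h:P\to T$. Replace $P$ by $\{x-h(x):x\in P\}$. Now $\phi$ induces $P/\pi P\cong U_\infty$. Do the same for $P'$. By (A), there is an isomorphism $P\to P'$ compatible with $\phi$ and $\phi'$. Any isomorphism $O\to O'$ completes $g$, since $\phi$ and $\phi'$ vanish there.

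(2) By (1), we may assume $H=H'$ and $\phi=\phi'$. Fix an $R/\pi^k$-basis of each $T_k$. For each basis element $x\in T_k$, choose $a_x$ with $\lambda(a_x)=\pi^{k-1}x$. By (8), applied to both triples, $\lambda'(a_x)=\pi^{k-1}x'$ for some $x'\in H[\pi^k]$. For all $v\in F_k$,
$$B_k(\phi x,v)=a_x\cdot v=B_k'(\phi x',v).$$
Hence $\phi x-\phi x'\in F_{k-1}$. Adding an element of $H[\pi^{k-1}]$ to $x'$, we arrange that $\phi x'=\phi x$ without changing $\pi^{k-1}x'$.

Define $g(x)=x'$ on these bases, and let $g$ be the identity on $P\oplus O$. Then $\phi g=\phi$. The restriction $g|_T$ is the identity modulo $\pi$, so $g$ is an automorphism. The maps $g\lambda$ and $\lambda'$ agree on every $a_x$, and both vanish on $\ker\lambda=F_\infty^\perp=\ker\lambda'$. The elements $\lambda(a_x)$ form a basis of $H[\pi]$, so the $a_x$ and $\ker\lambda$ span $\mathbb F_p^\mu$. Thus $g\lambda=\lambda'$. ∎

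**Proposition 8.** *Theorem C(1) holds for every prime $p$, including $2$.*

*Proof.* Suppose the quandles are isomorphic. By Lemma 4, we may assume $H=H'$, $\phi=\phi'$ and $\lambda'=\lambda D$, with $D$ invertible and diagonal. Then $P$, $O$ and the chains agree. By (8), $D^{-1}F_k^\perp=F_k^\perp$, so $DF_k=F_k$. If $\lambda(a)=\pi^{k-1}x$, then
$$B'_k(\phi x,Dv)=D^{-1}a\cdot Dv=B_k(\phi x,v).$$
This is (1).

Conversely, suppose $P\cong P'$, $O\cong O'$ and (1) holds. Consider the triple $(H,\phi,\lambda D)$. If $\lambda(Da)=\pi^{k-1}x$ and $v\in F_k$, then
$$a\cdot v=Da\cdot D^{-1}v=B_k(\phi x,D^{-1}v)=B'_k(\phi x,v).$$
So this triple is reciprocal, with form flag $\mathcal F(L')$. By Proposition 7 it is isomorphic to the triple of $L'$. Lemma 4 finishes the proof. ∎

## 4. Realization, and the proof of Theorem A

Fix a form flag $\mathcal F$, a projective module $P$ of rank $d_\infty$, and a finite module $O$ of order prime to $p$. We first construct an algebraic model for these data.

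Choose decompositions (9). A nondegenerate symmetric or alternating form over $\mathbb F_p$ is an orthogonal sum of one-dimensional forms and hyperbolic planes. So by (U), in a suitable basis of $U_k$, the Gram matrix of $B_k$ lifts to a matrix $\Gamma_k\in GL_{d_k}(R)$ with real entries. We can take $\Gamma_k$ symmetric for $p=2$, and $\Gamma_k^T=(-1)^{k-1}\Gamma_k$ for odd $p$.

Put $\theta=2$ for $p=2$. For odd $p$ put $\theta=t^{(p-1)/2}\pi$, so that $\bar\theta=-\theta$. In both cases $\theta^{k-1}(\Gamma_k^T)^{-1}$ is Hermitian.

For a projective module $\mathcal L$, let $\mathcal L^\dagger$ be the module of antilinear functionals. A Hermitian form $h$, antilinear in the first variable, gives a linear map $\hat h:\mathcal L\to\mathcal L^\dagger$, $y\mapsto h(\cdot,y)$. In a basis, $\hat h$ is the Gram matrix. Define the orthogonal sum
$$(\mathcal L_1,h)=\bigoplus_k\big(R^{d_k},\ \theta^{k-1}(\Gamma_k^T)^{-1}\big)\ \oplus\ (P^\dagger,0).$$
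The bases of the $U_k$ and an isomorphism $P/\pi P\cong U_\infty$ identify $\mathcal L_1^\dagger/\pi\mathcal L_1^\dagger$ with $E$. They therefore identify $\mathcal L_1/\pi\mathcal L_1$ with the dual of $E$.

The **model triple** has
$$H=\mathcal L_1^\dagger/\hat h(\pi\mathcal L_1)\ \oplus\ O=\bigoplus_k(R/\pi^k)^{d_k}\oplus P\oplus O .$$
Its map $\phi$ is reduction modulo $\pi$. Its map $\lambda$ is $\lambda(a)=\hat h(\tilde a)$, where $\tilde a\in\mathcal L_1$ reduces to the functional $v\mapsto a\cdot v$ on $E$.

**Lemma 9.** *A link whose triple is isomorphic to the model triple has invariants $(\mathcal F,P,O)$.*

*Proof.* The modules $P$ and $O$ are correct, and $\phi(H[\pi^k])=U_1\oplus\dots\oplus U_k=F_k$. Let $x,y\in R^{d_k}$ represent elements of the $k$th summand. Choose $a$ so that we may take $\tilde a=\Gamma_k^Tx$, in the $k$th summand of $\mathcal L_1$. Then $\lambda(a)=\theta^{k-1}x=\pi^{k-1}x$ in $H$, and $a\cdot\phi(y)=x^T\Gamma_ky$ modulo $\pi$. So the form (7) agrees with the prescribed $B_k$ on $U_k$. Both forms have radical $F_{k-1}$, so they are equal. ∎

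**Proof of Theorem A.** Let $p=2$. Proposition 8 shows that the assignment is well defined and injective. Lemma 6 gives the formula for $H_1(X_2)$. The chain $(F_k)$ and the group $O$ depend only on $(H,\phi)$, so the assertion about $\mathrm{QIMG}$ follows from Lemma 4(2) and Proposition 7(1).

For surjectivity, take any $\mathcal F$ and $O$, and put $P=\mathbb Z^{d_\infty}$. By (A), $\mathcal L_1\cong\mathbb Z^m$ has a basis reducing to the first $m$ coordinate functionals on $E$. Let $W$ be its Gram matrix.

Every positive odd integer has the form $|4j-1|$, so write $O\cong\bigoplus_s\mathbb Z/(4j_s-1)$. The matrix
$$V=W\oplus\bigoplus_s\begin{pmatrix}1&1\\0&j_s\end{pmatrix}$$
is admissible, and
$$V+V^T=2W\oplus\bigoplus_s\begin{pmatrix}2&1\\1&2j_s\end{pmatrix}.$$
Thus $\mathcal T(V+V^T)$ is the model triple. Lemma 1, Proposition 2 and Lemma 9 give the required link. ∎

## 5. Proof of Theorem B

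Here $p=2$. We begin with part 4.

**Part 4.** The *linking graph* of $L$ has vertices $1,\dots,\mu$, with an edge $ij$ when $\operatorname{lk}(K_i,K_j)$ is odd. By Proposition 2, $\mathcal D=\phi\lambda$ is its Laplacian modulo $2$. By (7),
$$F_1=\operatorname{im}\mathcal D,\qquad B_1(\mathcal Da,v)=a\cdot v .$$
By the matrix-tree theorem, $F_1=E$ exactly when the graph has an odd number of spanning trees. In that case the displayed identity shows that $\mathcal D$ and $B_1$ determine each other.

Since $|H/2H|=2^m$, we have $|\det L|=2^m$ exactly when $F_1=E$ and $O=0$. Every graph is the linking graph of a closed pure braid. By Theorem A, the form flag of that link is also realized with $O=0$. This proves the bijection. The links in question share the chain $F_1=E$ and the group $O=0$, so they have the same $\mathrm{QIMG}$.

Deleting the last row and column of $\mathcal D$ identifies labeled graphs with symmetric $m\times m$ matrices over $\mathbb F_2$. For any choice of off-diagonal entries, the diagonal entries can be chosen successively to make all leading principal minors equal to $1$. So the number of isomorphism classes lies between $2^{\binom m2}/\mu!$ and $2^{\binom\mu2}$.

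For $\mu=3$ the graphs are the path and the triangle. They give the two examples of [T2, §7].

**Part 1.** Knowing $H_1(X_2)$ is the same as knowing $\mu$, $O$ and the $d_k$. By Theorem A, we must decide when the form flags with given $d_k$ form a single $S_\mu$-orbit. They do if all $d_k=0$.

For $\mu\le3$, the map $S_\mu\to GL(E)$ is onto. A line over $\mathbb F_2$ has only one nondegenerate form, so there is one orbit if all $d_k\le1$. Otherwise $\mu=3$ and some $d_k=2$. Then there are exactly two orbits, according to whether $B_k$ is alternating.

Now let $\mu\ge4$, and let $F_k$ be the first nonzero term of the chain, of dimension $d$.

If $d=m$, the path and the star on $\mu$ vertices give, by part 4, two nondegenerate symmetric forms on $E$ in different orbits. Either can serve as $B_k$.

If $d<m$, the space $\langle e_1+e_j:2\le j\le d+1\rangle$ has support of size $d+1$. There is another $d$-dimensional subspace of $E$ with larger support. For $d=1$ take $\langle e_1+e_2+e_3+e_4\rangle$. For $d\ge2$ take the span of $e_{d+1}+e_{d+2}$ and the $e_1+e_j$ with $2\le j\le d$. Both subspaces extend to form flags with the prescribed dimensions, and these lie in different orbits.

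**Part 2.** Let $\Gamma\le S_\mu$ be the stabilizer of the chain, and put $\mathrm{gr}_k=F_k/F_{k-1}$. Let $\mathcal S_k$ be the set of nondegenerate symmetric forms on $\mathrm{gr}_k$. By Theorem A, $\mathrm{QIMG}$ determines $\mathrm{IMQ}$ at $L$ exactly when $\Gamma$ is transitive on $\prod_k\mathcal S_k$. If all $d_k\le1$, this product is a single point.

Suppose now that $\det L\ne0$, so that $F_\infty=E$. Assume, for a contradiction, that $\Gamma$ is transitive and some $d_k\ge2$. Then $|\mathcal S_k|\ge2$.

First, every nonzero $\mathrm{gr}_j$ is an irreducible $\Gamma$-module. Otherwise choose a basis $v_1,\dots,v_d$ such that $\langle v_1,\dots,v_c\rangle$ is invariant, with $0<c<d$. The form given by the identity matrix is nondegenerate on this subspace. The form given by the permutation matrix of the transposition $(1\ d)$ is degenerate on it. These two forms lie in different orbits.

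So the composition factors of $\mathbb F_2^\mu$ are the nonzero $\mathrm{gr}_j$ and the trivial module $\mathbb F_2^\mu/E$. A permutation module is self-dual, and $d_k\ge2$. Hence the dual of $\mathrm{gr}_k$ is isomorphic to some $\mathrm{gr}_j$.

If $j\ne k$, fix such an isomorphism. The pairs consisting of a form on $\mathrm{gr}_k$ and its inverse form on the dual make up a nonempty proper invariant subset of $\mathcal S_k\times\mathcal S_j$. This contradicts transitivity.

If $j=k$, there is a nonzero invariant bilinear form $b$ on $\mathrm{gr}_k$. Either $b$ or $b+b^T$ is nonzero and symmetric, and it is nondegenerate by irreducibility. So $\Gamma$ fixes a point of $\mathcal S_k$, again a contradiction.

**Part 3.** For $\mu\le3$, the proof of part 1 leaves only the case $\mu=3$, $d_k=2$. We must show that $X_2$ determines whether $B_k$ is alternating.

Here $H$ is finite. The linking form of $X_2$ is $\ell(x,y)=\pm x^TS^{-1}y\in\mathbb Q/\mathbb Z$, where $S=V+V^T$ (see [GL]). For $x,y\in H[2^k]$, take $u$ as in the proof of Lemma 5. Then $\ell(x,y)=\pm u^Ty/2^k$, and $u^Ty\equiv B_k(\phi x,\phi y)\pmod2$. Thus $B_k$ is alternating exactly when $2^{k-1}\ell(x,x)=0$ for all $x\in H[2^k]$. This condition depends only on $X_2$.

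Every tree on $\mu$ vertices is the linking graph of a connected sum of $m$ Hopf links. All these links have $X_2\cong\#^m\mathbb{RP}^3$ and $|\det L|=2^m$. By part 4, nonisomorphic trees give nonisomorphic quandles. For $\mu\ge4$ there are at least two trees. ∎

## 6. Odd primes: proof of Theorem C(2)

Let $p$ be odd. We use the following standard facts [Wa].

- The extension $R/R^+$ is unramified away from $p$. So a conjugation-invariant ideal of $R$ prime to $p$ is extended from $R^+$.
- The only prime of $R^+$ over $p$ is $\pi R\cap R^+=\pi\bar\pi R^+$, and it ramifies in $R$.
- The norm $\mathrm{Cl}(R)\to\mathrm{Cl}(R^+)$ is onto, because the quadratic extension is ramified [Wa, Theorem 10.1].

### Necessity

The matrix $W=\bar\pi S$ is Hermitian. Its cokernel maps onto $H$ with kernel killed by $\pi$, so it has the same $P$ and $O$ as $H$. Since $\overline W=W^T$, its Fitting ideals are invariant under conjugation. Hence so are the invariant factors of its torsion. Their parts prime to $p$ give $O\cong\bigoplus R/\mathfrak a_jR$ with $\mathfrak a_j\subseteq R^+$.

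Split the underlying free module as $\ker W\oplus\mathcal L'$, and let the ideal $\mathfrak b$ represent $\mathrm{St}\,\mathcal L'$. Then $P\cong(\ker W)^\dagger$, so $\mathrm{St}\,P=[\bar{\mathfrak b}]$.

The torsion of $\operatorname{coker}W$ is the cokernel of $\mathcal L'\to\mathcal L'^\dagger$. On top exterior powers this is a map $\mathfrak b\to\bar{\mathfrak b}^{-1}$, given by multiplication by a Hermitian determinant $\delta$, which is real. So the order ideal of the torsion is $\delta\mathfrak b\bar{\mathfrak b}$. Therefore $\prod\mathfrak a_j$ and $\delta\,\mathrm{Nm}\,\mathfrak b$ differ by a power of the principal ideal $\pi\bar\pi R^+$. This proves (2).

### From Hermitian matrices to Seifert matrices

The next lemma uses a version of Higman's linearization trick.

**Lemma 10.** *Let $W$ be a Hermitian matrix over $R$ with $W\equiv A\oplus I_r\pmod\pi$, where $A$ is a symmetric $m\times m$ integer matrix. Put $\Pi=\pi I_m\oplus I_r$. Then $\mathcal T(W\Pi)$ is isomorphic to the triple of a link.*

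*Proof.* First we note that $\mathcal T$ is unchanged by taking a Schur complement. Let $\Omega=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, where $d$ is invertible and involves none of the first $m$ indices. The map $(x,y)\mapsto x-bd^{-1}y$ induces $\operatorname{coker}\Omega\cong\operatorname{coker}(a-bd^{-1}c)$. It preserves $\phi$, because the first $m$ rows of $b$ are divisible by $\pi$. It preserves $\lambda$, because it sends each of the first $m$ columns to the corresponding column.

Put $A_1=A\oplus I_r$. We can write $W-A_1=Z+Z^*$ with all entries of $Z$ in $\pi R$. Off the diagonal this is clear. A diagonal entry has the form $\pi\bar\pi z$ with $z$ real, and $\pi\bar\pi=\pi+\bar\pi$.

Since $R=\mathbb Z[\pi]$, we have $Z=\sum_{j=1}^e\pi^jZ_j$ with integer matrices $Z_j$. Let $C$ be the $e\times e$ block matrix with identity blocks just below the diagonal and zeros elsewhere. Put
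$$Y_1=(Z_1\ \cdots\ Z_e),\qquad Y_2=(I\ 0\ \cdots\ 0)^T,\qquad U=I-\pi C .$$
Then $U$ is invertible and $Z=\pi Y_1U^{-1}Y_2$. Define integer matrices
$$V_0=\begin{pmatrix}0&-C^T\\I-C&0\end{pmatrix},\qquad \Psi=(-Y_1\ \ Y_2^T).$$
The matrix $V_0-V_0^T$ is unimodular, and
$$S_0:=V_0-tV_0^T=\begin{pmatrix}0&-tU^*\\U&0\end{pmatrix},\qquad S_0^{-1}=\begin{pmatrix}0&U^{-1}\\-\bar t\,(U^*)^{-1}&0\end{pmatrix}.$$
Consequently
$$-\pi\Psi S_0^{-1}\Psi^T=\pi Y_1U^{-1}Y_2+\bar\pi Y_2^T(U^*)^{-1}Y_1^T=Z+Z^* .$$

Let $\Psi_1$ consist of the first $m$ rows of $\Psi$, and $\Psi_2$ of the last $r$ rows. Consider
$$\Omega=\begin{pmatrix}A_1\Pi&\pi\Psi\\ \Psi^T\Pi&S_0\end{pmatrix}=\begin{pmatrix}\pi A&0&\pi\Psi_1\\0&I_r&\pi\Psi_2\\ \pi\Psi_1^T&\Psi_2^T&S_0\end{pmatrix}.$$
The Schur complement of $S_0$ is $(A_1+Z+Z^*)\Pi=W\Pi$. The Schur complement of $I_r$ is $V-tV^T$, where
$$V=\begin{pmatrix}A&\Psi_1\\ \Psi_1^T&V_0-\Psi_2^T\Psi_2\end{pmatrix}.$$
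This $V$ is admissible, and $\mathcal T(W\Pi)\cong\mathcal T(\Omega)\cong\mathcal T(V-tV^T)$. Apply Lemma 1 and Proposition 2. ∎

### Sufficiency

Assume (2), with the $\mathfrak a_j$ indexed by $j\ge1$. Let $(\mathcal L_1,h)$ be as in Section 4. We construct a second Hermitian module $\mathcal L_2$ that presents $O$ and makes $\mathcal L_1\oplus\mathcal L_2$ free.

By surjectivity of the norm, write $\mathfrak a_j=\delta_j\,\mathrm{Nm}\,\mathfrak b_j$, with $\mathfrak b_j$ an ideal of $R$ and $\delta_j$ in the fraction field of $R^+$. The Hermitian form $\delta_j\bar xy$ on $\mathfrak b_j$ takes values in $R$. Its cokernel is
$$\bar{\mathfrak b}_j^{-1}/\delta_j\mathfrak b_j\cong R/\mathfrak a_jR.$$

The Steinitz class of $\mathcal L_1\oplus\bigoplus_{j\ge1}\mathfrak b_j$ has norm $\mathrm{Nm}(\mathrm{St}\,P)^{-1}\prod[\mathfrak a_j]=1$. Choose an ideal $\mathfrak b_0$ in the inverse of this Steinitz class. Then $\delta_0\,\mathrm{Nm}\,\mathfrak b_0=R^+$ for some real $\delta_0$, so $\mathfrak b_0$ carries a Hermitian form with zero cokernel.

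Let $\mathcal L_2$ be the orthogonal sum of the $\mathfrak b_j$ for $j\ge0$ and of $(R,\varepsilon\bar xy)$, where $\varepsilon$ is a real unit. Its cokernel is $O$, so its reduction modulo $\pi$ is a nondegenerate symmetric form. By (U), choose $\varepsilon$ so that this reduction has square discriminant. It then has an orthonormal basis.

The orthogonal sum $\mathcal L=\mathcal L_1\oplus\mathcal L_2$ has trivial Steinitz class, so it is free. Denote its form again by $h$. By (A), it has a basis $w_1,\dots,w_{m+r}$ such that:

- $w_1,\dots,w_m$ reduce to the first $m$ coordinate functionals on $E$, viewed in $\mathcal L_1/\pi\mathcal L_1$;
- the remaining vectors reduce to an orthonormal basis of $\mathcal L_2/\pi\mathcal L_2$.

The Gram matrix $W$ of this basis satisfies the hypothesis of Lemma 10. In these coordinates $\Pi R^{m+r}=\pi\mathcal L_1\oplus\mathcal L_2$, since both are the preimage of $\mathcal L_2/\pi\mathcal L_2$ under reduction. Hence
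$$\operatorname{coker}(W\Pi)=\mathcal L_1^\dagger/\hat h(\pi\mathcal L_1)\oplus O .$$
The map $\phi$ of $\mathcal T(W\Pi)$ is evaluation at $w_1,\dots,w_m$ modulo $\pi$, as in the model triple. For $i\le m$ we have $\lambda_i=\hat h(w_i)$. The vector $w_i$ differs from a lift $\tilde e_i\in\mathcal L_1$ by an element of $\pi\mathcal L$, so $\lambda_i$ also agrees with the model. In both triples $\sum\lambda_i=0$.

Thus $\mathcal T(W\Pi)$ is the model triple. Lemmas 10 and 9 give a link with invariants $(\mathcal F,P,O)$. Together with Proposition 8, this proves Theorem C. ∎
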